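\documentclass[prb]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{On the additive constraints of nearly independent quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Cabo and Curilef argued that additivity gives the Tsallis form $\rho^{q}$ to the constraint that sustains a metastable state. They assumed commuting operators, a factorizing constraint and a power expansion. Here the constraints that are additive for nearly independent subsystems are classified without these assumptions, for any finite number of noncommuting observables. They are exactly the mixtures of generalized Gibbs operators that have been driven for a finite time by the observables themselves. The mixing measure is the same for all systems. The classification is stable: a constraint that is additive up to an error $\varepsilon$ lies within $O(\varepsilon)$ of such a mixture, uniformly in the dimension. If the constraint always commutes with $\rho$, its dependence on the other observables disappears and it is a mixture of normalized powers $\rho^{q}$.
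\end{abstract}
\maketitle

\section{Introduction}

Long-lived states that differ from the Gibbs state are often described through the escort mean value $\Tr[\rho^{q}H]/\Tr\rho^{q}$ of Tsallis statistics [\onlinecite{tsallis}]. Cabo and Curilef proposed an origin for this expression [\onlinecite{cc,cc2}]. They maximize the usual entropy with $E_{C}=\Tr[CH]/\Tr C$ held fixed, and deduce $C\propto\rho^{q}$ from the additivity of $E_{C}$ for nearly independent subsystems. Their deduction supposes that $\rho$, $H$ and $C$ commute. It also supposes that the eigenvalues of $C$ are a fixed function $C(p_{i})$ of those of $\rho$, with a power expansion and with $C(pp')=C(p)C(p')$.

The commuting problem has since been solved in another language. Sandomirskiy and Tamuz characterized Boltzmann distributions by independence [\onlinecite{st}], and treated approximately factorizing classical rules in Ref.~[\onlinecite{st2}]. The closest result to ours is due to Sandomirskiy, Sung, Tamuz and Wincelberg [\onlinecite{sstw}]. They consider rules that assign probabilities to finite lists of vectors in $\mathbb{R}^{m}$. They prove that a monotone, continuous rule with the correct marginals on product lists is a mixture of normalized exponential weights. For a single Hamiltonian, Gibbs states follow from stability under weak perturbations [\onlinecite{stab,blakaj}], and their mixtures follow from invariance under energy-preserving unitaries [\onlinecite{singh}]. For noncommuting charges, the generalized Gibbs state has been derived from an approximate microcanonical ensemble and from complete passivity [\onlinecite{nats}]. To our knowledge, the additive rules for noncommuting observables have not been classified.

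We give that classification. Our hypothesis takes near independence literally: a weak coupling to a second system, of any size, changes the modified mean values of the first system only a little. For a constraint that depends on $\rho$ and $H$, the general solution is
\begin{equation}
C(\rho,H)=\int U\,\frac{e^{q\log\rho-bH}}{\Tr e^{q\log\rho-bH}}\,U^{\dagger}\,d\mu .\label{intro}
\end{equation}
Here $U$ is the evolution generated during a finite time by a time-dependent linear combination of $\log\rho$ and $H$. The probability measure $\mu$ describes $q$, $b$ and the driving protocol, and does not depend on the system.

The commuting theorem does not carry over by replacing numbers with operators. The drive in (\ref{intro}) cannot be omitted, and continuity with exact additivity does not imply (\ref{intro}). The first step of our proof, which obtains a mixture from exchangeability, has counterparts in Refs.~[\onlinecite{sstw,singh}]. We also use a theorem of Ogata [\onlinecite{ogata}], which was applied to thermal states in Ref.~[\onlinecite{nats}]. The new steps are a bound that holds for all weak couplings at once, and a probe construction that produces the drive and bounds its duration.

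Section II sets out the hypotheses and the solutions. Section III proves that there are no other solutions, establishes stability, and derives the consequences for the parameter $q$ and the extremum equations. Section IV is a summary.

\section{Constraints for nearly independent subsystems}

Fix $m\geq1$. A \emph{system} is a tuple $A=(A_{1},\dots,A_{m})$ of Hermitian $d\times d$ matrices, with any finite $d$. They need not commute and may be degenerate. We write $\|A\|=\max_{j}\|A_{j}\|$ for the operator norm, $\|\cdot\|_{1}$ for the trace norm, and $\lambda\cdot A=\sum_{j}\lambda_{j}A_{j}$. The zero tuple of dimension $d$ is $0_{d}$. Systems can be combined by the direct sum $A\oplus B$ and by independent composition,
\begin{equation}
(A\boxplus B)_{j}=A_{j}\otimes1+1\otimes B_{j}.
\end{equation}

A \emph{rule} assigns to each system a density matrix $\Phi(A)$ on the same space. This is the normalized constraint operator. Its additivity defect at coupling strength $\delta$ is
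\begin{equation}
\Delta_{A}(\delta)=\sup_{B}\ \sup_{\|V\|\leq\delta}\big\|\Tr_{B}\Phi(A\boxplus B+V)-\Phi(A)\big\|_{1},
\end{equation}
where $V$ is a Hermitian tuple on the joint space. We make two hypotheses.

(I) \emph{Independence of the basis:} $\Phi(UAU^{\dagger})=U\Phi(A)U^{\dagger}$ for every unitary $U$.

(II) \emph{Additivity for nearly independent subsystems:} for each $A$, $\Delta_{A}(\delta)\to0$ as $\delta\to0$.

\noindent Taking $B=0_{1}$ in (II) shows that $\Phi$ is continuous. Taking $V=0$ gives exact additivity,
\begin{equation}
\Tr_{B}\Phi(A\boxplus B)=\Phi(A).\label{add}
\end{equation}
Given (I), this says that the modified mean value of any observable $O\otimes1+1\otimes O'$ is the sum of those of $O$ and $O'$. We do not assume the stronger property of \emph{factorization}, $\Phi(A\boxplus B)=\Phi(A)\otimes\Phi(B)$.

The problem of Ref.~[\onlinecite{cc}] corresponds to $A_{1}=\log\rho$ and $A_{2}=H$, with $\rho$ of full rank. A constraint defined for normalized $\rho$ gives the rule $\Phi(A)=C(e^{A_{1}}/\Tr e^{A_{1}},A_{2},\dots)$. The normalization at most doubles the norm of a coupling, so it does not affect (II).

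We now describe the solutions. Let $\mathcal{U}$ be the set of measurable controls $u:[0,1]\to\mathbb{R}^{m}$ with $|u(t)|_{1}\leq1$. It is compact and metrizable in the weak topology of $L^{2}$. For a duration $\ell\geq0$, let $U_{\ell,u}(A)$ be the value at $t=1$ of the solution of
\begin{equation}
\dot{U}=-i\ell\,(u(t)\cdot A)\,U,\qquad U(0)=1 .
\end{equation}
For $\theta=(\lambda,\ell,u)$ in $\Theta=\mathbb{R}^{m}\times[0,\infty)\times\mathcal{U}$, and for a Borel probability measure $\mu$ on $\Theta$, define
\begin{equation}
\tau_{\lambda}(A)=\frac{e^{\lambda\cdot A}}{\Tr e^{\lambda\cdot A}},\qquad
\Phi_{\theta}(A)=U_{\ell,u}(A)\,\tau_{\lambda}(A)\,U_{\ell,u}(A)^{\dagger},\qquad
\Phi_{\mu}=\int\Phi_{\theta}\,d\mu(\theta).\label{sol}
\end{equation}
The map $\theta\mapsto\Phi_{\theta}(A)$ is continuous, because each term of the Dyson series is weakly continuous in $u$ and the series converges uniformly for bounded $\ell$. Hence the sets
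\begin{equation}
\Theta_{R}=\{\theta:|\lambda|_{\infty}\leq R,\ \ell\leq R\},\qquad K_{R}(A)=\{\Phi_{\theta}(A):\theta\in\Theta_{R}\}
\end{equation}
are compact.

Each $\Phi_{\theta}$ satisfies (I) and factorizes. The derivative of $\tau=e^{G}/\Tr e^{G}$ in the direction $G'$ is $\int_{0}^{1}\tau^{s}G'\tau^{1-s}ds-\tau\Tr[\tau G']$. By H\"older's inequality its trace norm is at most $2\|G'\|$. Duhamel's formula gives $\|U_{\ell,u}(X)-U_{\ell,u}(Y)\|\leq\ell\|X-Y\|$. Therefore, in every dimension,
\begin{equation}
\|\Phi_{\theta}(X)-\Phi_{\theta}(Y)\|_{1}\leq2(|\lambda|_{1}+\ell)\,\|X-Y\| .
\end{equation}
The defect of $\Phi_{\mu}$ is thus at most $2\int\min\{1,(|\lambda|_{1}+\ell)\delta\}\,d\mu$, which tends to zero with $\delta$. So every $\Phi_{\mu}$ satisfies (I) and (II).

\section{Form of the constraint from additivity}

\subsection{Reduction to a random factorizing rule}

Suppose that $\Phi$ satisfies (I) and (\ref{add}). The quantum de Finetti theorem [\onlinecite{definetti}] concerns a sequence of permutation-invariant states on $(\mathbb{C}^{d})^{\otimes n}$, each a marginal of the next. It states that the sequence equals $\E\,\omega^{\otimes n}$ for a random density matrix $\omega$.

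Take finitely many distinct systems, let $Q$ be their composition, and apply the theorem to $\Phi(Q^{\boxplus n})$. Let $\sigma(A)$ be the marginal of $\omega$ on the factor $A$. Keeping one factor in each copy of $Q$ gives
\begin{equation}
\Phi(A^{1}\boxplus\dots\boxplus A^{n})=\E\,[\sigma(A^{1})\otimes\dots\otimes\sigma(A^{n})]\label{mom}
\end{equation}
for every list drawn from these systems, with repetitions allowed. These moments determine the joint law of the bounded matrices $\sigma(A)$. The laws of different finite families are therefore consistent, and Kolmogorov's theorem realizes all the $\sigma(A)$ on one probability space. Each relation below holds almost surely for a fixed choice of systems. We never use more than countably many at once.

A random Hermitian matrix $\Xi$ with $\E[\Xi\otimes\Xi]=0$ vanishes, since the trace against the swap gives $\E\Tr\Xi^{2}=0$. By (\ref{mom}) and (I), this applies to the difference of the two sides of each of the identities
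\begin{equation}
\sigma(A\boxplus B)=\sigma(A)\otimes\sigma(B),\qquad\sigma(UAU^{\dagger})=U\sigma(A)U^{\dagger}.\label{fac}
\end{equation}
Indeed, in each case the four terms of $\E[\Xi\otimes\Xi]$ are equal up to sign and cancel. In particular $\sigma(0_{d})=1/d$.

Now let $Q=\bigoplus_{i}A^{i}$. A change of sign on one summand is a symmetry of $Q$, so $\sigma(Q)$ is block diagonal, with blocks $\omega_{i}$. The swap on the summand $A^{i}\boxplus A^{i}$ of $Q\boxplus A^{i}$ is also a symmetry. Thus $\omega_{i}\otimes\sigma(A^{i})=\sigma(A^{i})\otimes\omega_{i}$, and a partial trace gives
\begin{equation}
\sigma\Big(\bigoplus_{i}A^{i}\Big)=\bigoplus_{i}w_{i}\,\sigma(A^{i}),\qquad w_{i}\geq0,\quad\sum_{i}w_{i}=1.\label{block}
\end{equation}
Let $a(X,Y)$ be the weight of $X$ in $\sigma(X\oplus Y)$. Then
\begin{equation}
w_{i}=(w_{i}+w_{j})\,a(A^{i},A^{j})\quad(i\neq j),\qquad a(X\boxplus B,Y\boxplus B)=a(X,Y).\label{share}
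\end{equation}
The first identity follows by regarding two summands in (\ref{block}) as one. The second follows from (\ref{fac}).

The rest of hypothesis (II) enters only through a two-level probe. For $Y=0_{2}\boxplus B+V$ define the bias $\zeta(Y)=\Tr[\sigma(Y)(z\otimes1)]$, where $z=|0\rangle\langle0|-|1\rangle\langle1|$. In the next three subsections we assume, for some $\delta,\eta>0$, that
\begin{equation}
\E\,\zeta(0_{2}\boxplus B+V)^{2}\leq\eta\qquad\text{for all }B\text{ and all }\|V\|\leq\delta.\label{probe}
\end{equation}
This holds whenever $\eta\geq\Delta_{0_{4}}(2\delta)$. To see it, note that by (\ref{mom}) the left side is the mean of $z\otimes z$ on the two probes in $\Phi(Y\boxplus Y)$. That system is $0_{4}\boxplus B\boxplus B$ plus a coupling of norm at most $2\delta$, and the mean of $z\otimes z$ in $\Phi(0_{4})=1/4$ is zero.

\subsection{A bound for all weak couplings at once}

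Call $X$ and $Y$ \emph{close} if they have the same dimension and $\|X-Y\|\leq\delta$. In that case $X\oplus Y=0_{2}\boxplus Y+|0\rangle\langle0|\otimes(X-Y)$, and (\ref{probe}) reads
\begin{equation}
\E\,(2a(X,Y)-1)^{2}\leq\eta.\label{pair}
\end{equation}
We shall move the supremum over close pairs inside this expectation. The device is an environment that finds the most biased pair and couples the probe to it.

Take a finite list of close pairs $(X^{i},Y^{i})$, $1\leq i\leq I$, that contains the reverse of each of its pairs. Put $a_{i}=a(X^{i},Y^{i})$ and $a^{*}=\max_{i}a_{i}$, so that $a^{*}\geq1/2$. Compose $N$ copies of each $X^{i}\oplus Y^{i}$. The result is a direct sum $\bigoplus_{s}M_{s}$, where the string $s$ records a choice of $X^{i}$ or $Y^{i}$ in each copy. By (\ref{fac}), the weight $v_{s}$ of $M_{s}$ is the probability of $s$ when the choices are independent and $X^{i}$ has probability $a_{i}$.

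Let $i(s)$ be the first index for which the number of choices of $X^{i}$ is largest. Let $v^{*}$ be the sum of the $v_{s}$ with $a_{i(s)}=a^{*}$. For each value of $(a_{1},\dots,a_{I})$, the law of large numbers gives $v^{*}\to1$ as $N\to\infty$.

Put $D_{s}=M_{s}\boxplus Y^{1}\boxplus\dots\boxplus Y^{I}$. Form $D'_{s}$ by replacing $Y^{i(s)}$ with $X^{i(s)}$ among these last $I$ factors. The systems $D=\bigoplus_{s}D_{s}$ and $D'=\bigoplus_{s}D'_{s}$ are not random, and they are close. Put $P_{N}=a(D',D)$.

In $\sigma(D'\oplus D)$ the block $D_{s}$ has weight $(1-P_{N})v_{s}$. The blocks $D'_{s}$ have weights $w'_{s}$ with sum $P_{N}$. By (\ref{share}),
\begin{equation}
(1-a_{i(s)})\,w'_{s}=a_{i(s)}(1-P_{N})\,v_{s}.
\end{equation}
Summing over the strings with $a_{i(s)}=a^{*}$ gives $(1-a^{*})P_{N}\geq a^{*}(1-P_{N})v^{*}$, and hence $P_{N}\geq a^{*}-(1-v^{*})$. Thus $\liminf_{N}P_{N}\geq a^{*}\geq1/2$. Applying (\ref{pair}) to $(D',D)$ and using Fatou's lemma, we obtain
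\begin{equation}
\E\max_{i}\,(2a_{i}-1)^{2}\leq\eta .
\end{equation}

Consider the events $\{|2a(X,Y)-1|>1/2\}$ for close pairs. Every finite union of them, and so every countable union, has probability at most $4\eta$. Choose a countable union of maximal probability, and let $\Omega_{0}$ be its complement. Then $\Pr(\Omega_{0})\geq1-4\eta$. By maximality, every close pair satisfies
\begin{equation}
1/4\leq a(X,Y)\leq3/4\qquad\text{almost surely on }\Omega_{0}.\label{good}
\end{equation}

\subsection{The partition function}

In this subsection we work on $\Omega_{0}$. Two systems $X,Y$ of equal dimension can be joined by a chain of at most $1+\|X-Y\|/\delta$ close pairs. Form the direct sum of the members of the chain. By (\ref{share}) and (\ref{good}), each weight is at most three times its neighbor. No weight can therefore vanish, and
\begin{equation}
\Big|\log\frac{a(X,Y)}{a(Y,X)}\Big|\leq\Big(1+\frac{\|X-Y\|}{\delta}\Big)\log3.\label{chain}
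\end{equation}
Systems of different dimensions can be joined through $0_{d}$ and $0_{d'}$, for which $a(0_{d},0_{d'})=d/(d+d')$. Hence $0<a(X,Y)<1$ for all pairs, and all weights in (\ref{block}) are positive.

Define $Z(X)=a(X,0_{1})/a(0_{1},X)$. It is unitarily invariant. The weights in $\sigma(X\oplus Y\oplus0_{1})$ are proportional to $Z(X)$, $Z(Y)$ and $1$. Together with $a(X\boxplus Y,Y)=a(X,0_{1})$, this gives
\begin{equation}
a(X,Y)=\frac{Z(X)}{Z(X)+Z(Y)},\quad Z(X\oplus Y)=Z(X)+Z(Y),\quad Z(X\boxplus Y)=Z(X)Z(Y).\label{ring}
\end{equation}

One-dimensional systems are vectors of $\mathbb{R}^{m}$. Put $\lambda_{j}=\log Z(e_{j})$, where $e_{j}$ are the unit vectors, and let
\begin{equation}
f(X)=\log Z(X)-\log\Tr e^{\lambda\cdot X}.
\end{equation}
By (\ref{ring}), $f$ is additive under $\boxplus$ and vanishes on $\mathbb{Z}^{m}$. It therefore vanishes on every commuting tuple with integer eigenvalues, which is a direct sum of such vectors. By (\ref{chain}),
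\begin{equation}
|f(X)-f(Y)|\leq\log3+\big(|\lambda|_{1}+\delta^{-1}\log3\big)\|X-Y\|.
\end{equation}

Ogata's theorem (Theorem 1.1 of Ref.~[\onlinecite{ogata}]) states that for every system $A$ there are commuting Hermitian tuples $Y^{n}$ on $(\mathbb{C}^{d})^{\otimes n}$, for odd $n$, with $\|A^{\boxplus n}-Y^{n}\|=o(n)$. Rounding their eigenvalues to integers preserves this estimate. Then $n|f(A)|=|f(A^{\boxplus n})-f(Y^{n})|=o(n)$. We conclude that for every $A$, commuting or not,
\begin{equation}
Z(A)=\Tr e^{\lambda\cdot A}\qquad\text{almost surely on }\Omega_{0}.\label{Z}
\end{equation}

This already determines $\sigma(A)$ where $\lambda=0$. The antisymmetric line in $(\mathbb{C}^{d})^{\otimes d}$ is a direct summand of $A^{\boxplus d}$, and its weight in $\sigma(A)^{\otimes d}$ is $\det\sigma(A)$. For $\lambda=0$, Eqs.~(\ref{ring}) and (\ref{Z}) make this weight $d^{-d}$. The arithmetic and geometric means of the eigenvalues of $\sigma(A)$ then agree, so
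\begin{equation}
\sigma(A)=1/d=\tau_{0}(A)\qquad\text{on }\Omega_{0}\cap\{\lambda=0\}.\label{zero}
\end{equation}

\subsection{The drive and its duration}

Equation (\ref{Z}) shows that the weights respond to a perturbation as they would in the state $\tau_{\lambda}(A)$, whereas the actual state is $\sigma(A)$. We show that a weakly coupled probe acquires a large bias unless $\sigma(A)$ can be reached from a generalized Gibbs state by a drive of bounded duration.

Fix $A$, $R\geq\pi/\delta$ and $r>0$. Distances between Hermitian matrices are taken in the Hilbert--Schmidt norm. Let $O$ be the open $r$-neighborhood of $\{\tau_{\lambda'}(A):|\lambda'|_{\infty}\leq R\}$. For Hermitian $x$ put
\begin{equation}
\chi(x)=\min\Big\{1,\ \frac{1}{R}\inf\big\{\ell:\ x\in U_{\ell,u}(A)\,O\,U_{\ell,u}(A)^{\dagger}\text{ for some }u\big\}\Big\},
\end{equation}
with $\inf\emptyset=\infty$. The sets $\{\chi<t\}$ are open, so $\chi$ is a Borel function. It vanishes on $O$, and it equals $1$ at distance at least $r$ from $K_{R}(A)$. A drive can be prolonged by a segment generated by $\pm A_{j}$, so
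\begin{equation}
|\chi(e^{-itA_{j}}xe^{itA_{j}})-\chi(x)|\leq|t|/R.\label{lip}
\end{equation}

We turn $\chi$ into an observable of $X=A^{\boxplus n}$ by the standard covariant state estimator (see Ref.~[\onlinecite{tomo}]). Let $\nu$ be the uniform probability measure on rank-one projectors $\psi$ in dimension $d$. Define
\begin{equation}
\hat{x}=\frac{1}{n}\sum_{i=1}^{n}\big((d+1)\psi_{i}-1\big),\qquad
T=d^{\,n}\int\chi(\hat{x})\;\psi_{1}\otimes\dots\otimes\psi_{n}\;d\nu^{\otimes n}.
\end{equation}
Then $0\leq T\leq1$. The invariance of $\nu$ and (\ref{lip}) give $\|e^{itX_{j}}Te^{-itX_{j}}-T\|\leq|t|/R$, so that
\begin{equation}
\|[T,X_{j}]\|\leq1/R\qquad\text{for every }n.\label{comm}
\end{equation}
In a state $\omega^{\otimes n}$ the outcomes $\psi_{i}$ are independent with mean $(1+\omega)/(d+1)$. Thus $\hat{x}\to\omega$ in probability, and
\begin{equation}
\lim_{n}\Tr[\omega^{\otimes n}T]=
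\begin{cases}0,&\omega\in O,\\ 1,&\operatorname{dist}(\omega,K_{R}(A))>r.\end{cases}\label{test}
\end{equation}

Let $\Pi$ be the spectral projector of $T$ for the interval $[0,R^{-2}]$. Then $\|T\Pi\|\leq R^{-2}$ and $1-\Pi\leq R^{2}T$. Choose $c$ among the $2m$ vectors $\pm Re_{j}$, and put
\begin{equation}
X'_{j}=X_{j}+c_{j}\Pi,\qquad Q=0_{2}\boxplus(X\oplus X').
\end{equation}
The space of $Q$ has two qubit factors, the probe and the label of the direct sum. Let $F$ be their swap, and define
\begin{equation}
W=\exp\Big(\frac{i\pi}{2}F\otimes T\Big),\qquad Y=WQW^{\dagger}.
\end{equation}
We have
\begin{equation}
[F\otimes T,Q_{j}]=F\otimes[T,X_{j}]+c_{j}\,\big[F,\,1\otimes|1\rangle\langle1|\big]\otimes T\Pi .
\end{equation}
The commutator of a unitary with a projector has norm at most $1$. With (\ref{comm}), each term therefore has norm at most $1/R$. Hence $\|Y-Q\|\leq\pi/R\leq\delta$, and (\ref{probe}) gives $\E\,\zeta(Y)^{2}\leq\eta$ for every $n$.

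On the other hand, (\ref{fac}) and (\ref{block}) determine $\sigma(Y)$. With $a=a(X,X')$,
\begin{equation}
\sigma(Y)=W\Big[\frac{1}{2}\otimes\Big(a\,|0\rangle\langle0|\otimes\sigma(A)^{\otimes n}+(1-a)\,|1\rangle\langle1|\otimes\sigma(X')\Big)\Big]W^{\dagger}.\label{Y}
\end{equation}
Let $\Omega_{c}$ be the part of $\Omega_{0}$ on which
\begin{equation}
|\lambda|_{\infty}\leq R,\qquad\lambda\cdot c\leq-2,\qquad\operatorname{dist}(\sigma(A),K_{R}(A))>r .
\end{equation}
On this event we use (\ref{Z}), (\ref{test}) and the Golden--Thompson inequality $\Tr e^{G+G'}\leq\Tr[e^{G}e^{G'}]$ for Hermitian matrices [\onlinecite{gt}]. They give
\begin{equation}
\frac{Z(X')}{Z(X)}\leq\Tr\big[\tau_{\lambda}(A)^{\otimes n}e^{(\lambda\cdot c)\Pi}\big]\leq e^{-2}+R^{2}\Tr\big[\tau_{\lambda}(A)^{\otimes n}T\big]\longrightarrow e^{-2}<\frac13 .
\end{equation}
So $a\geq3/4$ for large $n$.

Moreover $(W-iF\otimes1)^{\dagger}(W-iF\otimes1)\leq(\pi/2)^{2}\,1\otimes(1-T)$, and $\Tr[\sigma(A)^{\otimes n}(1-T)]\to0$ on $\Omega_{c}$. In the first term of (\ref{Y}) we may therefore replace $W$ by the swap, with an error that tends to zero in trace norm. The swap puts the probe in the state $|0\rangle$, so this term contributes $a-o(1)$ to $\zeta(Y)$. The second term contributes at least $-(1-a)$. Hence $\liminf_{n}\zeta(Y)\geq1/2$ on $\Omega_{c}$, and Fatou's lemma gives $\Pr(\Omega_{c})\leq4\eta$.

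Now let $r\to0$. The $2m$ choices of $c$ cover all $\lambda$ with $2/R\leq|\lambda|_{\infty}\leq R$, and (\ref{zero}) covers $\lambda=0$. Adding the probability of the complement of $\Omega_{0}$, we find
\begin{equation}
\Pr\big(\sigma(A)\notin K_{R}(A)\big)\leq(8m+4)\eta+\Pr\big(\Omega_{0}\cap\{0<|\lambda|_{\infty}<2/R\ \text{ or }\ |\lambda|_{\infty}>R\}\big).
\end{equation}
The last term does not depend on $A$, and it tends to zero as $R\to\infty$. Thus (I), (\ref{add}) and (\ref{probe}) imply that there is a finite $R$ such that
\begin{equation}
\Pr\big(\sigma(A)\notin K_{R}(A)\big)\leq(8m+5)\eta\qquad\text{for every system }A.\label{key}
\end{equation}

\subsection{The classification}

Assume (I) and (II). Then (\ref{probe}) holds for every $\eta>0$, with a suitable $\delta$. By (\ref{key}) there are $R_{1}<R_{2}<\cdots$ such that $\Pr(\sigma(A)\notin K_{R_{n}}(A))\leq2^{-n}$ for all $A$ and $n$. Let $\mathcal{M}$ be the set of probability measures on $\Theta$ with $\mu(\Theta_{R_{n}})\geq1-2^{-n}$ for all $n$. It is tight and weakly closed, hence weakly compact by Prokhorov's theorem.

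Fix $A$, and split $\Phi(A)=\E\,\sigma(A)$ according to the first $n$ for which $\sigma(A)\in K_{R_{n}}(A)$. The corresponding conditional mean lies in the convex hull of that compact set. It is therefore a finite mixture of states $\Phi_{\theta}(A)$ with $\theta\in\Theta_{R_{n}}$. Summing over $n$ shows that the closed set
\begin{equation}
\mathcal{M}_{A}=\{\mu\in\mathcal{M}:\Phi_{\mu}(A)=\Phi(A)\}
\end{equation}
is not empty. Partial traces give $\mathcal{M}_{A\boxplus B}\subset\mathcal{M}_{A}\cap\mathcal{M}_{B}$. By compactness, some $\mu$ belongs to every $\mathcal{M}_{A}$, and $\Phi=\Phi_{\mu}$.

For the diagonal system $J=0_{1}\oplus e_{1}\oplus\dots\oplus e_{m}$, the states $\Phi(J^{\boxplus n})$ give all the moments of $\tau_{\lambda}(J)$. This is a bounded, continuous and injective function of $\lambda$, so $\Phi$ determines the law of $\lambda$.

Finally, suppose that $\Phi$ factorizes. Then $\int(\Phi_{\theta}(A)-\Phi(A))^{\otimes2}d\mu=0$ for every $A$. The trace against the swap and continuity in $\theta$ give $\Phi_{\theta}=\Phi$ throughout the support of $\mu$. Together with Section II, this proves the main result.

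\medskip\noindent\textbf{Result 1.} \emph{A rule satisfies (I) and (II) if and only if it equals $\Phi_{\mu}$, as defined in (\ref{sol}), for a probability measure $\mu$ on $\Theta$. The law of $\lambda$ is unique. Such a rule factorizes if and only if it equals a single $\Phi_{\theta}$.}
\medskip

Two examples with $m=2$ show how this differs from the commuting case. First, the rule $e^{-iA_{2}}e^{A_{1}}e^{iA_{2}}/\Tr e^{A_{1}}$ satisfies (I) and (II). Its law of $\lambda$ is concentrated at $(1,0)$, but it differs from $\tau_{(1,0)}$. It is therefore not a mixture of undriven rules.

Second, consider $C\propto\rho^{1/2}e^{-H}\rho^{1/2}$, that is, the rule proportional to $e^{A_{1}/2}e^{-A_{2}}e^{A_{1}/2}$. It satisfies (I), is analytic and factorizes. If it satisfied (II) it would be a single $\Phi_{\theta}$, and the weights on $A\oplus0_{1}$ would give $\Tr[e^{A_{1}}e^{-A_{2}}]=\Tr e^{\lambda\cdot A}$ for all $A$. One-dimensional systems force $\lambda=(1,-1)$. Two distinct Pauli matrices would then give $\cosh^{2}1=\cosh\sqrt{2}$, which is false. So (II) cannot be weakened to continuity and exact additivity.

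\subsection{Approximate additivity}

Now assume (I) and, instead of (II), that $\Delta_{A}(\delta_{0})\leq\varepsilon$ for all $A$, for some $\delta_{0},\varepsilon>0$. No continuity or measurability of $\Phi$ is required. We restore exact additivity by an invariant mean, a method familiar from the stability theory of functional equations [\onlinecite{means}].

The unitary equivalence classes of systems form a commutative semigroup under $\boxplus$. The bounded functions on such a semigroup admit a positive, normalized, translation-invariant linear functional $\Lambda$ [\onlinecite{means}]. Apply it to each matrix element and put
\begin{equation}
\Phi'(A)=\Lambda_{B}\big[\Tr_{B}\Phi(A\boxplus B)\big].
\end{equation}
This is a rule that satisfies (I), and $\|\Phi'(A)-\Phi(A)\|_{1}\leq\varepsilon$. Translation invariance gives (\ref{add}) for $\Phi'$.

Let $Y=0_{2}\boxplus B+V$ with $\|V\|\leq\delta_{0}/2$. For every $B'$, the mean of $z\otimes z$ on the two probes in $\Phi(Y\boxplus Y\boxplus B')$ is at most $\Delta_{0_{4}}(\delta_{0})\leq\varepsilon$. Averaging over $B'$ shows that $\Phi'$ satisfies (\ref{probe}) with $\delta=\delta_{0}/2$ and $\eta=\varepsilon$.

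Take $R$ from (\ref{key}), applied to $\Phi'$. Conditioning on $\sigma(A)\in K_{R}(A)$ gives, for each $A$, a probability measure $\mu$ on $\Theta_{R}$ with
\begin{equation}
\|\Phi'(A)-\Phi_{\mu}(A)\|_{1}\leq2(8m+5)\varepsilon .
\end{equation}
If the event has probability zero, the right side is at least $2$ and any $\mu$ will do. The measures obeying this inequality form a closed subset of the compact set of probability measures on $\Theta_{R}$. Partial traces do not increase the trace norm, so a measure that obeys it for $A\boxplus B$ obeys it for $A$ and for $B$. One measure therefore serves for all systems.

\medskip\noindent\textbf{Result 2.} \emph{Let $\Phi$ satisfy (I), and suppose that $\sup_{A}\Delta_{A}(\delta_{0})\leq\varepsilon$ for some $\delta_{0},\varepsilon>0$. Then there is a compactly supported probability measure $\mu$ on $\Theta$ such that, for all systems of all dimensions,}
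\begin{equation}
\|\Phi(A)-\Phi_{\mu}(A)\|_{1}\leq(16m+11)\,\varepsilon .
\end{equation}

\subsection{The Tsallis parameter}

With $A=(\log\rho,H)$ and $\lambda=(q,-b)$, Result 1 is Eq.~(\ref{intro}). In a stationary state $[\rho,H]=0$, the drive has no effect and
\begin{equation}
C(\rho,H)=\int\frac{\rho^{q}e^{-bH}}{\Tr[\rho^{q}e^{-bH}]}\,d\mu(q,b).\label{stat}
\end{equation}
This is the form found for classical rules in Ref.~[\onlinecite{sstw}].

The drive can also be removed when the observables close under commutation, $i[A_{j},A_{k}]=\sum_{l}g_{jk}^{l}A_{l}$, as spin components do. Then $U_{\ell,u}(\lambda\cdot A)U_{\ell,u}^{\dagger}=\lambda'\cdot A$, where $\lambda'$ is obtained from a linear differential equation that involves only $\theta$ and the real constants $g_{jk}^{l}$. On all systems with given constants, the rule is thus one fixed mixture of the non-Abelian thermal states of Ref.~[\onlinecite{nats}].

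We can now derive the assumption of Ref.~[\onlinecite{cc}] that $C$ is a function of $\rho$. Let $\Phi$ satisfy (I) and (II), and suppose that $[\Phi(A),A_{1}]=0$ for all $A$. Let $G$ be a Hermitian matrix commuting with $A_{1}$. For small $t\neq0$, $G$ is a function of $A_{1}+tG$, so it commutes with $\Phi(A_{1}+tG,A_{2},\dots)$. By continuity $[G,\Phi(A)]=0$.

Apply this fact to $A\boxplus A$, with $G\otimes1$ and with $1\otimes G$. It gives $\int[G,\Phi_{\theta}(A)]^{\otimes2}d\mu=0$, and hence $[G,\Phi_{\theta}(A)]=0$ for almost every $\theta$. Now use this conclusion for the system $A\oplus A'$, where $A'=(A_{1},0,\dots,0)$ and $G$ exchanges the two summands. The two blocks of $\Phi_{\theta}(A\oplus A')$ must coincide. They are positive multiples of $\Phi_{\theta}(A)$ and of $\Phi_{\theta}(A')=e^{\lambda_{1}A_{1}}/\Tr e^{\lambda_{1}A_{1}}$, so these two states are equal. Integrating over $\theta$ gives the following statement, whose converse and last assertion follow from Result 1.

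\medskip\noindent\textbf{Result 3.} \emph{Let $C$ depend on $\rho$ and on any finite number of further observables. It satisfies (I) and (II) and always commutes with $\rho$ if and only if}
\begin{equation}
C=\int\frac{\rho^{q}}{\Tr\rho^{q}}\,d\mu(q)
\end{equation}
\emph{for a probability measure $\mu$ on $\mathbb{R}$. This measure is unique, and it is concentrated at one value of $q$ exactly when $C$ factorizes.}
\medskip

The same argument applies with $H$ in place of $\log\rho$. A constraint satisfying (I) and (II) that commutes with $H$ for every $\rho$, stationary or not, is a mixture of the states $e^{-bH}/\Tr e^{-bH}$. It does not depend on $\rho$, and so it restricts nothing. A constraint that depends on $\rho$ must therefore fail to commute with $H$ in some nonstationary states.

\subsection{Extremum equations}

For a stationary state with populations $p_{i}>0$ and energies $h_{i}$, Eq.~(\ref{stat}) gives
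\begin{equation}
E_{C}=\int E_{q,b}\,d\mu,\qquad E_{q,b}=\sum_{i}P_{i}^{q,b}h_{i},\qquad P_{i}^{q,b}=\frac{p_{i}^{q}e^{-bh_{i}}}{\sum_{j}p_{j}^{q}e^{-bh_{j}}}.
\end{equation}
Suppose that $\int|q|\,d\mu<\infty$, which permits differentiation under the integral. Let $S=-\sum_{i}p_{i}\log p_{i}$, and let $\alpha$, $\beta$ and $\gamma$ be the multipliers of the energy $E=\sum_{i}p_{i}h_{i}$, the norm and $E_{C}$. Since $\partial E_{q,b}/\partial p_{i}=qP_{i}^{q,b}(h_{i}-E_{q,b})/p_{i}$, the Lagrange equations are
\begin{equation}
\log p_{i}=\alpha h_{i}+\beta-1+\frac{\gamma}{p_{i}}\int q\,P_{i}^{q,b}\,(h_{i}-E_{q,b})\,d\mu .
\end{equation}
A point mass at $(q,0)$ returns the equations of Ref.~[\onlinecite{cc}]. The last term has zero mean with respect to the $p_{i}$. The relation $S+\alpha E+\beta=1$ obtained there thus holds for this whole family of constraints.

\section{Summary}

Independence of the basis and additivity for nearly independent subsystems determine the possible constraint operators for any finite number of noncommuting observables. They are the mixtures of generalized Gibbs operators driven for a finite time. An additivity error $\varepsilon$ changes this conclusion by at most $(16m+11)\varepsilon$ in trace norm, whatever the size of the system. Mixtures of Tsallis powers are singled out by commutation with $\rho$, and a single $q$ by factorization.

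The results concern positive constraints defined on all finite-dimensional systems, with $\rho$ of full rank. They fix the form of the constraint but leave the measure $\mu$ free. For a given metastable state, $\mu$ has to be obtained from the dynamics or from experiment.

\end{document}
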